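\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amssymb}
\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\liet}{\mathfrak t}
\newcommand{\liem}{\mathfrak m}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}

\begin{document}
\title{Root subgroups and characteristic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuroki and Masuda attached a root system $R(M)$ to a torus manifold $M$,
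determined the possible types of its irreducible subsystems, and showed that
it bounds the root system of any compact Lie group extending the torus
action. We give a short proof of their theorem. The main point is that if a
root is non-trivial on the circle fixing a characteristic submanifold, then
every non-trivial orbit of the rank one subgroup of that root meets the
submanifold transversally. Neither a classification theorem nor the structure
theory of the cohomology of torus manifolds is used. The stable complex
version follows by keeping track of one sign.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Demazure \cite{de70} found that the roots of the automorphism group of a
complete non-singular toric variety can be read off from the edge vectors of
its fan. Masuda \cite{masu10} obtained an analogous description for compact
groups of symplectomorphisms of a symplectic toric manifold.

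In the smooth category the corresponding object is a \emph{torus manifold}
\cite{ha-ma03}. This is a closed, connected, orientable smooth manifold $M$ of
dimension $2n>0$ on which a torus $T$ of dimension $n$ acts smoothly and
effectively with $M^T\ne\emptyset$. Wiemeler \cite{wiem12} showed that a
compact Lie group extending such an action has simple factors of types A, B
and D only. Kuroki and Masuda then defined a root system $R(M)$ from the
$T$-action alone (Definition~\ref{defi:RM} below) and established the
following result \cite[Theorem 1.1]{ku-ma}. Our purpose is to give a simpler
proof of it.

\begin{theo}[see Theorem~\ref{theo:types}, Corollary~\ref{coro:A} and
Theorem~\ref{theo:roots}]\label{theo:main}
The following hold for every torus manifold $M$.
\begin{enumerate}
\item Each irreducible subsystem of $R(M)$ has type A, B or D.
\item If $H^2(M)$ generates the ring $H^*(M)$, then each of them has type A.
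\item For every compact Lie group $G$ with $T\subset G\subset\Diff(M)$, the
root system $\Delta(G)$ is a subsystem of $R(M)$.
\end{enumerate}
\end{theo}

The only earlier proof we know is that of \cite{ku-ma}. There (1) is derived
from the classification of Dynkin diagrams, and (2) from the work of Masuda
and Panov \cite{ma-pa06} on torus manifolds with cohomology generated in
degree two. Most of the effort goes into (3). It starts from Wiemeler's trace
computation \cite[Lemma 2.1]{wiem12}, which rests on the description of
$H^2_T(M)$ modulo torsion in \cite{masu99}. The trace detects a reflection but
not the length of its root. Therefore the lengths are compared case by case,
type C is excluded by the classification of homogeneous torus manifolds
\cite{kuro10}, and the irreducible factors of $\Delta(G)$ are finally
normalized so as to lie in $R(M)$.

We replace all these steps for (3) by one transversality argument, applied to
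a single root $\alpha$ and its subgroup $K\cong\SU(2)$ or $\SO(3)$. Suppose
that $\alpha$ is non-trivial on the circle $v_i$ which fixes a characteristic
submanifold $M_i$. Away from $M^K$, Schur's lemma identifies the root plane of
$\alpha$ with the normal plane of $M_i$, so $\langle\alpha,v_i\rangle=\pm1$.
It also follows that the $K$-translates of $M_i$ cover $M\setminus M^K$, and
this leaves room for at most one more such submanifold, the image of $M_i$
under the Weyl reflection. These two facts say exactly that $\alpha\in R(M)$.
In particular, no normalization is needed: $\Delta(G)$ is contained in $R(M)$
as a set of characters of $T$. We prove (1) directly from the definition, and
(2) by taking a limit in the fixed point formula. That formula is our only use
of equivariant cohomology.

A few more lines give the version \cite[Theorem 1.2]{ku-ma} for the root
system $R(M,J)$ of an invariant stable complex structure $J$.

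\begin{theo}[see Theorem~\ref{theo:J}]\label{theo:main2}
Each irreducible subsystem of $R(M,J)$ has type A. If the group $G$ in
Theorem~\ref{theo:main} preserves $J$, then $\Delta(G)$ is a subsystem of
$R(M,J)$.
\end{theo}

Several ingredients come from earlier work. The embedding of $R(M)$ in a root
system of type B, and the reduction of (2) to a statement on fixed points,
follow \cite{ku-ma}. The list in Theorem~\ref{theo:types} is classical; the
change of signs in its proof is the switching of signed graphs (see
\cite{zasl81}), and transpositions are used similarly in
\cite[Section 2]{wiem12}. Sending a parameter to infinity in a fixed point
formula is a familiar device, as in \cite{at-hi70}. Roots are compared with the
isotropy weights of a semifree circle by McDuff and Tolman
\cite[Section 3]{mc-to}, for a different purpose. The conclusion of
Lemma~\ref{lemm:two} is essentially that of Wiemeler's lemma mentioned above,
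and our contribution there is the proof.

The paper is arranged as follows. Section~\ref{sect:2} is algebraic and gives
(1). In Section~\ref{sect:3} we recall the definition of $R(M)$ and prove (2).
Section~\ref{sect:4} contains the transversality argument for (3), and
Section~\ref{sect:5} treats stable complex structures.

\section{Subsystems associated to a family of vectors}\label{sect:2}

Let $V=\{v_i\}_{i=1}^m$ be a family of vectors, possibly with repetitions,
which generates a free abelian group $N$. We regard $N^*=\Hom(N,\Z)$ as a
subgroup of $\Z^m$ through the injection
\[
u\mapsto\sum_{i=1}^m\langle u,v_i\rangle e_i,
\]
where $e_1,\dots,e_m$ is the standard basis. The standard scalar product then
restricts to
\begin{equation}\label{eq:form}
(u,u')=\sum_{i=1}^m\langle u,v_i\rangle\langle u',v_i\rangle
\qquad(u,u'\in N^*).
\end{equation}

\begin{defi}[\cite{ku-ma}]
$R(V)$ is the set of elements of $N^*$ of the form $\pm e_i$ or
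$\pm e_i\pm e_j$ $(i\ne j)$, that is, of squared length $1$ or $2$.
\end{defi}

For $\alpha\in R(V)$, the reflection
$r_\alpha(u)=u-\frac{2(u,\alpha)}{(\alpha,\alpha)}\alpha$ changes $u\in N^*$
by an integer multiple of $\alpha$ and preserves lengths. Hence it preserves
$R(V)$, which is thus a root system in its linear span. A \emph{subsystem} is
a subset $\Phi$ with $r_\alpha(\Phi)=\Phi$ for all $\alpha\in\Phi$; in
particular $\Phi=-\Phi$. It is \emph{irreducible} if it is non-empty and is
not a union of two non-empty mutually orthogonal subsets.

\begin{theo}\label{theo:types}
An irreducible subsystem $\Phi$ of $R(V)$ has type A, B or D. If it does not
have type A, then $2e_a$ is a sum of two elements of $\Phi$ for some $a$.
\end{theo}

\begin{proof}
Let $I$ be the union of the supports of the elements of $\Phi$. For
$i,j\in I$, write $i\sim j$ if $i=j$ or some element of $\Phi$ has support
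$\{i,j\}$. If $\alpha$ and $\beta$ have supports $\{i,j\}$ and $\{j,k\}$ with
$i,j,k$ distinct, then $r_\alpha(\beta)$ has support $\{i,k\}$. So $\sim$ is
an equivalence relation. Each element of $\Phi$ is supported in one class, and
hence $I$ is a single class by irreducibility.

Fix $a\in I$. After changing the signs of some $e_i$ with $i\ne a$, we have
$e_a-e_i\in\Phi$ for all $i\in I\setminus\{a\}$. The reflections in these
vectors are the transpositions $(a\ i)$, so $\Phi$ is invariant under all
permutations of $I$. Since $\Phi=-\Phi$, it is a union of some of the sets
\[
P=\{e_i-e_j\},\qquad Q=\{\pm(e_i+e_j)\},\qquad S=\{\pm e_i\}
\qquad(i,j\in I,\ i\ne j).
\]
It contains $P$. If it contains $S$, then it contains $Q$, because
$r_{e_j}(e_i-e_j)=e_i+e_j$. Thus $\Phi$ is $P$, $P\cup Q$ or $P\cup Q\cup S$,
and these are the standard systems of types A, D and B. In the last two cases
we have $2e_a=(e_a-e_i)+(e_a+e_i)$ and $2e_a=e_a+e_a$ respectively.
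\end{proof}

\section{Fixed points of torus manifolds}\label{sect:3}

From now on $M$ is a torus manifold of dimension $2n$. We view
$N=\Hom(S^1,T)=H_2(BT)$ as a lattice in the Lie algebra $\liet$ of $T$, and
$N^*=\Hom(T,S^1)=H^2(BT)$ as the dual lattice in $\liet^*$. The tangent space
at $x$ is written $\tau_xM$.

\subsection{Characteristic submanifolds}

We use the following standard fact (see \cite[Chapter VI]{bred72}). If a
compact Lie group $H$ acts smoothly and effectively on the connected manifold
$M$ and fixes $x$, then the representation $\tau_xM$ is faithful, and the
action near $x$ is equivalent to this linear action near $0$. In particular
$M^H$ is a finite disjoint union of closed submanifolds.

A \emph{characteristic submanifold} is a connected component of the fixed set
of a circle subgroup of $T$ which has codimension two and meets $M^T$.

Let $p\in M^T$. The representation $\tau_pM$ is a sum of a trivial part and at
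most $n$ non-trivial planes, whose weights generate $N^*$ by faithfulness. So
there are exactly $n$ planes and their weights form a basis of $N^*$. In other
words, for a suitable identification $T=(S^1)^n$, the action near $p$ is the
standard action on $\C^n$. Hence $M^T$ is finite. Moreover, exactly $n$
characteristic submanifolds pass through $p$. Near $p$ they are the coordinate
hyperplanes, and the circles fixing them are the coordinate circles.

Let $M_1,\dots,M_m$ be the characteristic submanifolds, and let $v_i\in N$ be a
primitive vector whose image $S_i=v_i(S^1)$ is the circle fixing $M_i$. It is
unique up to sign. Put $I(p)=\{i\mid p\in M_i\}$. The local description and the
connectedness of $M_i$ give the following.
\begin{enumerate}
\item[(C1)] For $p\in M^T$, the $v_i$ with $i\in I(p)$ form a basis of $N$. The
dual basis $\{w_{p,i}\}_{i\in I(p)}$ consists, up to sign, of the weights of
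$\tau_pM$.
\item[(C2)] For $x\in M_i$ we have $\tau_xM=\tau_xM_i\oplus\nu_{i,x}$, where
$S^1$ acts through $v_i$ trivially on the first summand and with weight $\pm1$
on the plane $\nu_{i,x}$.
\end{enumerate}

\begin{defi}[\cite{ku-ma}]\label{defi:RM}
$R(M):=R(\{v_i\}_{i=1}^m)\subset N^*$. The signs of the $v_i$ do not affect
this set.
\end{defi}

In \cite[Section 3]{ku-ma} the $v_i$ are given both a cohomological and a
geometric description, and we have taken the latter as the definition.
Theorem~\ref{theo:main}\,(1) is now a case of Theorem~\ref{theo:types}.

\subsection{Cohomology generated in degree two}

In this subsection cohomology has real coefficients. Nothing is lost, since
generation in degree two over $\Z$ implies the same over $\R$. Orient $M$, put
$H_T^*(M)=H^*(ET\times_TM)$, and identify $H^*(BT)$ with the ring of
polynomials on $\liet$. Let $y\in H_T^{2n}(M)$ restrict to
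$\bar y\in H^{2n}(M)$ on the fiber and to $y|_p\in H^{2n}(BT)$ at $p\in M^T$.
The fixed point formula of Atiyah--Bott and Berline--Vergne
\cite{at-bo84,be-ve82} states that
\begin{equation}\label{eq:abbv}
\int_M\bar y=\sum_{p\in M^T}
\frac{\epsilon_p\,y|_p}{\prod_{i\in I(p)}w_{p,i}}
\end{equation}
as rational functions on $\liet$, where the signs $\epsilon_p$ come from the
orientation.

\begin{lemm}\label{lemm:vanish}
If $M^T\subset M_a$ for some $a$, then $x_1\cdots x_n=0$ for all
$x_1,\dots,x_n\in H^2(M)$ which lift to $H^2_T(M)$.
\end{lemm}

\begin{proof}
Let $y_k$ be a lift of $x_k$. The number $\langle y_k|_p,v_a\rangle$ is
determined by the pull-back of $y_k$ to
$BS_a\times\{p\}\subset BS_a\times M_a=ET\times_{S_a}M_a$. As $M_a$ is
connected, it is the same for all $p\in M^T$. Subtracting an element of
$H^2(BT)$ from $y_k$, we may assume that it is zero.

Choose $\xi\in\liet$ on which no $w_{p,i}$ vanishes, and evaluate
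\eqref{eq:abbv} for $y=y_1\cdots y_n$ at $\xi+tv_a$ with $t$ large. By (C1),
\[
\int_Mx_1\cdots x_n=\sum_{p\in M^T}
\frac{\epsilon_p\prod_{k=1}^n\langle y_k|_p,\xi\rangle}
{\big(\langle w_{p,a},\xi\rangle+t\big)
\prod_{i\in I(p)\setminus\{a\}}\langle w_{p,i},\xi\rangle}.
\]
The right hand side tends to $0$ as $t\to\infty$.
\end{proof}

\begin{coro}\label{coro:A}
If $H^2(M)$ generates $H^*(M)$, then every irreducible subsystem of $R(M)$ has
type A.
\end{coro}

\begin{proof}
Otherwise $2e_a\in N^*$ for some $a$ by Theorem~\ref{theo:types}. This is a
non-zero functional vanishing on every $v_i$ with $i\ne a$, so (C1) forces
$a\in I(p)$ for all $p\in M^T$. Thus $M^T\subset M_a$. Since $H^1(M)=0$ and
$H^3(BT)=0$, the Serre spectral sequence of $ET\times_TM\to BT$ shows that all
of $H^2(M)$ lifts to $H_T^2(M)$. Now Lemma~\ref{lemm:vanish} and the hypothesis
give $H^{2n}(M)=0$, which is impossible as $M$ is closed and orientable.
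\end{proof}

\section{Orbits of root subgroups}\label{sect:4}

Let $G$ be a compact Lie group which acts smoothly and effectively on $M$ and
contains $T$. Since roots depend only on the identity component, we assume
that $G$ is connected. A torus of $G$ containing $T$ preserves the finite set
$M^T$, hence fixes each $p\in M^T$ and acts faithfully on
$\tau_pM\cong\R^{2n}$. Its dimension is therefore at most $n$. So $T$ is a
maximal torus of $G$, and $\Delta(G)\subset N^*$.

We fix a root $\alpha\in\Delta(G)$ and recall the usual objects attached to it
(see \cite[Chapter V]{br-td85}). The centralizer $G_\alpha$ of the hyperplane
$\Ker\alpha\subset\liet$ has Lie algebra $\liet\oplus\liem$, where $\liem$ is a
real plane which $T$ rotates with weight $\alpha$. This plane generates the Lie
algebra of a subgroup $K\subset G_\alpha$ isomorphic to $\SU(2)$ or $\SO(3)$.
The normalizer of $T$ in $G_\alpha$ is $T\cup sT$, where $s$ acts on $\liet^*$
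as the Weyl reflection of $\alpha$. Because $s$ normalizes $T$, it permutes the
characteristic submanifolds, and
\begin{equation}\label{eq:perm}
sM_i=M_j\quad\Longrightarrow\quad \Ad_sv_i=\pm v_j.
\end{equation}

Let $U:=M\setminus M^K$, a $K$-invariant open set. For $X$ in the Lie algebra
$\lieg$ of $G$, we write $X_x\in\tau_xM$ for the velocity of $\exp(tX)x$ at
$t=0$.

\begin{lemm}\label{lemm:U}
$U$ is connected, and $M_i\cap U$ is dense in $M_i$ for every $i$.
\end{lemm}

\begin{proof}
The group $K$ acts faithfully on each normal space of $M^K$, and
$\dim K=3>\dim\mathrm{O}(2)$. So every component of $M^K$ has codimension at
least three. Both assertions follow, as $M$ is connected and $M_i$ has
codimension two.
\end{proof}

\begin{lemm}\label{lemm:key}
Suppose that $\langle\alpha,v_i\rangle\ne0$. Then
\begin{enumerate}
\item for $x\in M_i\cap U$, the map $X\mapsto X_x$ is an isomorphism from
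$\liem$ onto $\nu_{i,x}$,
\item $\langle\alpha,v_i\rangle=\pm1$,
\item $U\subset KM_i$.
\end{enumerate}
\end{lemm}

\begin{proof}
The set $M_i\cap U$ is non-empty by Lemma~\ref{lemm:U}. Let $x$ be any of its
points. The map $\liem\to\tau_xM$, $X\mapsto X_x$, is $S_i$-equivariant
because $S_i$ fixes $x$. It is non-zero, for otherwise the isotropy algebra of
$x$ would contain $\liem$ and $K$ would fix $x$. As a real representation of
the circle, $\liem$ is irreducible of weight $\pm\langle\alpha,v_i\rangle\ne0$.
So (C2) and Schur's lemma give (1), and comparing weights gives (2).

By (1), the action map $K\times(M_i\cap U)\to U$ is a submersion at each point
$(1,x)$, and hence everywhere by $K$-equivariance. Its image $KM_i\cap U$ is
therefore open and non-empty. It is also closed in $U$, since $KM_i$ is
compact. As $U$ is connected, (3) follows.
\end{proof}

\begin{lemm}\label{lemm:two}
If $\langle\alpha,v_i\rangle\ne0$ and $\langle\alpha,v_j\rangle\ne0$, then
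$M_j=M_i$ or $M_j=sM_i$.
\end{lemm}

\begin{proof}
Let $x\in M_j\cap U$. By Lemma~\ref{lemm:key}\,(3) we have $x\in gM_i$ for some
$g\in K$, so that $(\Ad_gv_i)_x=0$. Write
\[
\Ad_gv_i=\xi+X\qquad(\xi\in\liet,\ X\in\liem).
\]
The vector $\xi_x$ is tangent to the $T$-invariant submanifold $M_j$, and hence
so is $X_x=-\xi_x$. Lemma~\ref{lemm:key}\,(1), applied to $j$, gives $X=0$.
Thus $\Ad_g$ sends $v_i$ into $\liet$. It also fixes $\Ker\alpha$, so it
preserves $\liet=\R v_i\oplus\Ker\alpha$. This means that $g\in T\cup sT$, and
therefore $x\in M_i\cup sM_i$.

By density, $M_j\subset M_i\cup sM_i$. Near a $T$-fixed point of $M_j$ the
characteristic submanifolds are the coordinate hyperplanes, none of which is
covered by the others. So $M_j$ is one of $M_i$ and $sM_i$.
\end{proof}

\begin{theo}\label{theo:roots}
Every $\alpha\in\Delta(G)$ belongs to $R(M)$, and its Weyl reflection is
$r_\alpha$. In particular, $\Delta(G)$ is a subsystem of $R(M)$.
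\end{theo}

\begin{proof}
At least one of the numbers $\langle\alpha,v_i\rangle$ is non-zero by (C1), at
most two are by Lemma~\ref{lemm:two}, and the non-zero ones equal $\pm1$ by
Lemma~\ref{lemm:key}\,(2). Hence $\alpha\in R(M)$. The Weyl reflection sends
$\alpha$ to $-\alpha$, and it preserves the scalar product \eqref{eq:form} by
\eqref{eq:perm}. So it coincides with $r_\alpha$.
\end{proof}

This completes the proof of Theorem~\ref{theo:main}. Both $sM_i\ne M_i$ and
$sM_i=M_i$ occur in Lemma~\ref{lemm:two}.

\begin{exam}
In the following two cases $T$ acts in the standard way and $M_i=\{z_i=0\}$.

(1) Let $K=\SU(2)$ act on the homogeneous coordinates $z_1,z_2$ of $\C P^n$,
$n\ge2$. Then $s$ interchanges $M_1$ and $M_2$, and $\alpha$ has the form
$\pm e_1\pm e_2$.

(2) Let $K=\SO(3)$ act on the coordinates $(z_1,y)$ of
$S^{2n}\subset\C^n\oplus\R$, $n\ge2$. Each orbit in $U$ is a $2$-sphere which
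crosses $M_1$ at its two poles. Here $sM_1=M_1$ and $\alpha=\pm e_1$.
\end{exam}

\section{Invariant stable complex structures}\label{sect:5}

Let $J$ be a complex structure on $\tau M\oplus\R^k$ for some $k\ge0$. A
diffeomorphism $g$ \emph{preserves} $J$ if $dg\oplus\mathrm{id}$ is complex
linear, and we assume that $T$ preserves $J$. The plane $\nu_{i,x}$ is the
$(-1)$-eigenspace of $v_i(-1)$ in $\tau_xM\oplus\R^k$, so it is a complex line.
We fix the sign of $v_i$ by requiring that $v_i(z)$ act on this line as
multiplication by $z$. The choice does not depend on $x$, since $M_i$ is
connected.

\begin{defi}[\cite{ku-ma}]
With these signs, $R(M,J):=N^*\cap\{e_i-e_j\mid i\ne j\}\subset R(M)$.
\end{defi}

\begin{theo}\label{theo:J}
Every irreducible subsystem of $R(M,J)$ has type A. If the group $G$ of
Section~\ref{sect:4} preserves $J$, then $\Delta(G)$ is a subsystem of
$R(M,J)$.
\end{theo}

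\begin{proof}
The coordinates of an element of $R(M,J)$ add up to zero, so $2e_a$ is never a
sum of two such elements. The first assertion follows from
Theorem~\ref{theo:types}.

Let $\alpha\in\Delta(G)$ and $s$ be as in Section~\ref{sect:4}. Choose $i$ with
$\langle\alpha,v_i\rangle\ne0$ and write $sM_i=M_j$. For $x\in M_i$, the map
$ds\colon\nu_{i,x}\to\nu_{j,sx}$ is complex linear and intertwines $v_i(z)$
with $sv_i(z)s^{-1}$. So the sign in \eqref{eq:perm} is $+$, and
\[
\langle\alpha,v_j\rangle=\langle\alpha,\Ad_sv_i\rangle
=-\langle\alpha,v_i\rangle .
\]
In particular $j\ne i$. By Theorem~\ref{theo:roots} we have
$\alpha=\pm(e_i-e_j)\in R(M,J)$, and its Weyl reflection is $r_\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{at-bo84}
M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology},
Topology 23 (1984), 1--28.

\bibitem{at-hi70}
M. F. Atiyah and F. Hirzebruch, \emph{Spin-manifolds and group actions},
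Essays on Topology and Related Topics, Springer, 1970, 18--28.

\bibitem{be-ve82}
N. Berline and M. Vergne, \emph{Classes caract\'eristiques \'equivariantes.
Formule de localisation en cohomologie \'equivariante},
C. R. Acad. Sci. Paris S\'er. I Math. 295 (1982), 539--541.

\bibitem{bred72}
G. E. Bredon, \emph{Introduction to Compact Transformation Groups},
Academic Press, 1972.

\bibitem{br-td85}
T. Br\"ocker and T. tom Dieck, \emph{Representations of Compact Lie Groups},
Grad. Texts in Math. 98, Springer, 1985.

\bibitem{de70}
M. Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de
Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 507--588.

\bibitem{ha-ma03}
A. Hattori and M. Masuda, \emph{Theory of multi-fans},
Osaka J. Math. 40 (2003), 1--68.

\bibitem{kuro10}
S. Kuroki, \emph{Characterization of homogeneous torus manifolds},
Osaka J. Math. 47 (2010), 285--299.

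\bibitem{ku-ma}
S. Kuroki and M. Masuda, \emph{Root systems and symmetries of torus
manifolds}, arXiv:1503.05264.

\bibitem{masu99}
M. Masuda, \emph{Unitary toric manifolds, multi-fans and equivariant index},
Tohoku Math. J. 51 (1999), 237--265.

\bibitem{masu10}
M. Masuda, \emph{Symmetry of a symplectic toric manifold},
J. Symplectic Geom. 8 (2010), 359--380.

\bibitem{ma-pa06}
M. Masuda and T. Panov, \emph{On the cohomology of torus manifolds},
Osaka J. Math. 43 (2006), 711--746.

\bibitem{mc-to}
D. McDuff and S. Tolman, \emph{On nearly semifree circle actions},
arXiv:math/0503467.

\bibitem{wiem12}
M. Wiemeler, \emph{Torus manifolds with non-abelian symmetries},
Trans. Amer. Math. Soc. 364 (2012), 1427--1487.

\bibitem{zasl81}
T. Zaslavsky, \emph{The geometry of root systems and signed graphs},
Amer. Math. Monthly 88 (1981), 88--105.

\end{thebibliography}

\end{document}
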